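# SMOOTH TRAVELLING KINKS IN ONE-DIMENSIONAL COUPLED MAP LATTICES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the kinks of a diffusively coupled lattice of increasing bistable $C^r$ maps, $r\ge2$, with no small parameter. Below the maximal speed of one site per iteration we prove an alternative. Either the velocity is locked at a rational value, or all kinks converge exponentially to a unique $C^r$ invariant curve carrying a circle diffeomorphism. A front with irrational velocity is therefore unique, continuous and globally stable. For $C^\infty$ maps it is $C^\infty$ when the velocity is Diophantine, and this arithmetic condition is optimal. Smooth waves occur on parameter sets of positive measure, in particular for the perturbed cubic map.

## 1 Introduction

Coupled Map Lattices (CML) model reaction and diffusion with discrete space and discrete time [1]. When the local map is bistable, their basic structures are the kinks joining the two stable phases.

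In [2], Fernandez constructed steady kinks at small coupling. He described the propagating ones by assuming a travelling wave $x_i^t=h(i-vt)$ with $h\in C^1$, and left the existence of such a wave open. Coutinho and Fernandez solved the model with a discontinuous piecewise affine map, where the velocity is a Devil's staircase [3]. For general increasing bistable maps they proved that a monotone wave exists and that its velocity is unique, continuous in the parameters and shared by all kinks [4]. That wave may be discontinuous.

Carretero-González, Arrowsmith and Vivaldi [5] observed numerically that, for smooth maps, the profile is continuous when $v$ is irrational. They also observed that kinks relax to a curve on which the dynamics is a circle map. The rigorous results that we know in this direction are perturbative: they concern discretizations of lattice differential equations with a small time step [6] [7]. In continuous time, Ding, Liang and Xu [8] recently reduced the fronts of periodic media to circle flows, for small or large periods, and showed that every smooth circle flow occurs.

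Our aim is to obtain the uniqueness, stability and regularity of CML fronts without any perturbative assumption, and to determine exactly the velocities at which the $C^1$ hypothesis of [2] always holds.

After the definitions, Section 3 constructs a Lipschitz invariant curve for all parameters. Section 4 contains the main theorem: unless the velocity is locked or maximal, this curve is as smooth as the local map and attracts every kink. Section 5 deduces the results on travelling waves and proves that they are sharp.

## 2 Definitions

For $0<\epsilon<1$ the CML is

$$(\Phi x)_i=(1-\epsilon)f(x_i)+\frac\epsilon2\bigl(f(x_{i-1})+f(x_{i+1})\bigr),\qquad i\in\mathbb Z. \tag{2.1}$$

We write $\Phi x=Lf(x)$. The averaging operator $L$ also acts on functions of a real variable. The shift is $(\sigma x)_i=x_{i-1}$. The sup norm is $\|\cdot\|$, the $\ell^1$ norm is $\|\cdot\|_1$, and $\|\cdot\|_*$ stands for either. Inequalities and absolute values of sequences are taken site by site. The letter $C$ denotes various positive constants.

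**Definition:** A $C^r$ map $f$ on a compact interval $I$ is *bistable* if $f'>0$ and $f$ has exactly three fixed points $X^1<X_u<X^2$, all interior to $I$, with $f'(X^1),f'(X^2)<1<f'(X_u)$.

By an affine change of variable we take $X^1=0$ and $X^2=1$. Let $\alpha=\min f'$ and $\beta=\max f'$. Fix $a<1$ and $\eta>0$ such that $f'\le a$ within distance $2\eta$ of $0$ and of $1$. With $\omega=\alpha\min(\epsilon/2,1-\epsilon)$,

$$x\le y,\quad |i-j|\le n\quad\Longrightarrow\quad(\Phi^ny)_i-(\Phi^nx)_i\ge\omega^n(y_j-x_j). \tag{2.2}$$

**Definition:** A *kink* is a sequence $x\in[0,1]^{\mathbb Z}$ with $\limsup_{i\to-\infty}x_i<X_u<\liminf_{i\to+\infty}x_i$. A *travelling wave* of velocity $v$ is a function $h:\mathbb R\to[0,1]$ with $h(-\infty)=0$, $h(+\infty)=1$ and

$$h(z-v)=L(f\circ h)(z)\quad\text{for all }z. \tag{2.3}$$

A *front* is a non-decreasing travelling wave.

We use the following theorem of [4]: *for every bistable $f$ and every $\epsilon$ there is a front, and all fronts have the same velocity $v$.*

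Two consequences of (2.3) will be needed. First, the integrals of $h-f\circ h$ over intervals are bounded. Since $f'\le a$ near $0$ and $1$, a front $h$ is integrable at $-\infty$ and $1-h$ is integrable at $+\infty$.

Second, $|v|\le1$, and $|v|<1$ if $\epsilon\beta<2$. Indeed, suppose $v\le-1$. Then $h(z+1)\le h(z-v)\le f(h(z+1))$, so $h$ avoids $(0,X_u)$ and vanishes on a maximal half-line, with endpoint $z_0$. The second inequality then forces $v=-1$. At $z=z_0-\frac12$, (2.3) reads $0<h(z+1)=\frac\epsilon2f(h(z+1))$, so $\epsilon\beta\ge2$. The case $v\ge1$ is symmetric.

A *perturbation of size $d$* is a bistable CML $\tilde\Phi$ with $\sup_I|\tilde f-f|+|\tilde\epsilon-\epsilon|\le d$. The fixed points of $\tilde f$ are within $Cd$ of those of $f$. The velocity is *locked* if all sufficiently small perturbations have the same velocity.

A *lift* is an increasing homeomorphism $T$ of $\mathbb R$ with $T(s+1)=T(s)+1$. We use standard properties of lifts [9, Chapters 11 and 12]. The rotation number satisfies $|T^ns-s-n\operatorname{rot}T|<1$. It is continuous and monotone in $T$, and strictly monotone at irrational values.

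We call $T$ *neutral* if none of the functions $T^q-\mathrm{id}-p$, with $p\in\mathbb Z$ and $q\ge1$, takes both signs. This always holds when $\operatorname{rot}T$ is irrational. A neutral lift satisfies

$$\operatorname{rot}(T-d)<\operatorname{rot}(T+d)\quad\text{for all }d>0. \tag{2.4}$$

Otherwise the common value is a rational $p/q$ and both functions $(T\pm d)^q-\mathrm{id}-p$ vanish somewhere. As $(T-d)^q<T^q<(T+d)^q$, this contradicts neutrality.

**Definition:** An *invariant curve* is the image $\Gamma$ of an injective map $\gamma(s)=(H(i-s))_{i\in\mathbb Z}$ such that $\Phi\circ\gamma=\gamma\circ T$ for a lift $T$. Here $H$ is continuous and non-decreasing, with $H(-\infty)=0$ and $H(+\infty)=1$.

Given such a curve, put $\chi(\theta)=\sup\{T^n(0)+m:\ n,m\in\mathbb Z,\ n\operatorname{rot}T+m\le\theta\}$. Then $\chi(\theta+1)=\chi(\theta)+1$ and $T\chi(\theta)=\chi(\theta+\operatorname{rot}T)$. Hence

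$$h(z)=H(-\chi(-z)),\qquad\text{that is,}\qquad h(i-\theta)=\gamma(\chi(\theta))_i, \tag{2.5}$$

is a front of velocity $\operatorname{rot}T$. In particular $\operatorname{rot}T=v$.

## 3 Invariant curves and locked kinks

We first show that the reduction to a circle map proposed in [5] is always possible. The construction is analogous to that of ghost circles in Aubry–Mather theory [10].

**Proposition 1:** *Every bistable CML has an invariant curve such that*

$$\|\gamma(s)-\gamma(s')\|_1=|s-s'|,\qquad \alpha|s-s'|\le|Ts-Ts'|\le\beta|s-s'|. \tag{3.1}$$

*If $|v|<1$, then $H$ is strictly increasing.*

*Proof.* Let $\mathcal X$ be the set of $x\in[0,1]^{\mathbb Z}$ that differ from the step $\mathbf 1_{i>0}$ by a summable sequence, with the $\ell^1$ distance. Define the position $\xi(x)=\sum_i(\mathbf 1_{i>0}-x_i)$. Take a front $h$. The set $\mathcal K=\{(h(i-\theta))_i:\theta\in\mathbb R\}\subset\mathcal X$ is totally ordered, and $\sigma\mathcal K=\Phi\mathcal K=\mathcal K$.

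Let $\mathcal C$ be the convex set of non-increasing maps $\gamma:\mathbb R\to\mathcal X$ such that

$$\xi(\gamma(s))=s,\qquad\gamma(s+1)=\sigma\gamma(s),\qquad\gamma(\xi(x))=x\ \text{ for }x\in\mathcal K.$$

On a totally ordered set $\xi$ is an isometry, so the elements of $\mathcal C$ are isometries. We obtain one of them by inverting $\xi$ on the closure of $\mathcal K$ and filling the gaps with segments. On $[0,1]$ they all take values in a fixed order interval of $\mathcal X$, which is compact. By Ascoli's theorem $\mathcal C$ is compact for uniform convergence.

For $\gamma\in\mathcal C$ put $T_\gamma=\xi\circ\Phi\circ\gamma$. Since $L$ preserves sums, $T_\gamma$ is a lift satisfying the bounds in (3.1). Thus $\gamma\mapsto\Phi\circ\gamma\circ T_\gamma^{-1}$ is a continuous map of $\mathcal C$ into itself. Schauder's theorem gives a fixed point, and we set $H(z)=\gamma(-z)_0$.

Choose $R\ge1$ with $H(1-R)\le\eta$ and $H(R-1)\ge1-\eta$, and define the *core*

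$$W(s)=\{i\in\mathbb Z:|i-s|\le R\}.$$

Suppose that $|v|<1$ and $\gamma(s)_i=\gamma(s')_i$ with $s<s'\le s+1$. By (2.2), $w^n=\gamma(T^{-n}s)-\gamma(T^{-n}s')$ vanishes within distance $n$ of $i$. For all large $n$ it therefore vanishes on $W(T^{-n}s)$, so that $\|w^{n-1}\|_1\le a\|w^n\|_1$. This is incompatible with $0<\|w^n\|_1\le1$. ∎

From now on $|v|<1$ and $\Gamma$ is this curve. Note that $H$ is 1-Lipschitz.

**Proposition 2:** *The velocity is locked if and only if $T$ is not neutral. In that case $v$ is rational and there is no continuous travelling wave.*

*Proof.* Suppose that $T^qs_1-p<s_1$ and $T^qs_2-p>s_2$, so that $v=p/q$. Put $\Psi=\sigma^{-p}\Phi^q$, $y^-=\gamma(s_1)-\delta$ and $y^+=\gamma(s_2)+\delta$.

Since $H$ is strictly increasing, $\Psi\gamma(s_1)>\gamma(s_1)$ at every site. For small $\delta$, the difference $\Psi\gamma(s_1)-\Psi y^-$ is at most $a^q\delta$ outside a fixed finite set of sites, and at most $\beta^q\delta$ on this set. Arguing likewise for $y^+$, we find $\delta>0$ such that

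$$\Psi y^-\ge y^-+(1-a)\delta,\qquad\Psi y^+\le y^+-(1-a)\delta. \tag{3.2}$$

A small perturbation thus satisfies $\tilde\Psi y^-\ge y^-$. If $\tilde h$ is one of its travelling waves, then $y^-\le\tilde h(\cdot-\theta)$ for some $\theta$. Iterating gives $y^-\le\tilde h(\cdot-\theta-n(q\tilde v-p))$ for all $n$, so $\tilde v\le p/q$. Using $y^+$ we get $\tilde v=p/q$.

If $\Phi$ had a continuous travelling wave $h$, the sequences $h(\cdot-\theta)$ would therefore form a continuous path of fixed points of $\Psi$. The set $\{\theta:h(\cdot-\theta)\ge y^-\}$ is closed, non-empty and different from $\mathbb R$. By (3.2) it is also open, which is absurd.

Now let $T$ be neutral. For the local map $f+d$ we have $\tilde\Phi\gamma(s)=\gamma(Ts)+d\ge\gamma(Ts-d)$, and $\gamma(0)$ lies below a translate of the perturbed front. So its velocity is at most $\operatorname{rot}(T-d)$. In the same way the velocity for $f-d$ is at least $\operatorname{rot}(T+d)$. By (2.4) the velocity is not locked. ∎

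## 4 Unlocked kinks

The main result covers all irrational velocities and the boundaries of all locking regions with $|v|<1$, including the depinning threshold.

**Theorem 1:** *Let $f$ be bistable of class $C^r$, $2\le r\le\infty$. Assume that $|v|<1$ and that the velocity is not locked. Then:*

*(i) $H$ is $C^r$, $H'>0$, and $T$ is a $C^r$ diffeomorphism.*

*(ii) There is $\rho_0<1$ such that, for every kink $x$, there are $s$ and $C$ with $\|\Phi^tx-\gamma(T^ts)\|\le C\rho_0^t$ for all $t\ge0$.*

*(iii) $\Gamma$ is the only invariant curve.*

The idea is as follows. Since $T$ is neutral, a positive perturbation of the core cannot decay exponentially, whereas perturbations that stay in the tails do. This produces a spectral gap, which gives both smoothness and attraction.

We set up the linearized dynamics. Let $A(s)=L\operatorname{diag}\bigl(f'(\gamma(s)_i)\bigr)$ and $A_n(s)=A(T^{n-1}s)\cdots A(s)$. Denote by $k_n(s)$ and $\bar k_n(s)$ the smallest and the largest entry $A_n(s)_{ij}$ with $i\in W(T^ns)$ and $j\in W(s)$. Fix $n_0$ with $n_0(1-|v|)\ge2R+1$. All entries are non-negative, and those with $|i-j|\le n$ are at least $\omega^n$. Hence, for $n\ge t\ge n_0$,

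$$k_n\ge\omega^n,\qquad k_{n+m}(s)\ge k_m(T^ns)k_n(s),\qquad k_{n+n_0}(s)\ge\omega^{t+n_0}\bar k_{n-t}(T^ts). \tag{4.1}$$

We decompose a perturbation $u$ according to its first visit to the core from time $n_0$ on. Let $\Pi_t$ be the restriction to $W(T^ts)$. Put $u^{n_0}=A_{n_0}(s)u$ and $u^{t+1}=A(T^ts)(1-\Pi_t)u^t$. Then

$$A_n(s)u=u^n+\sum_{t=n_0}^{n-1}A_{n-t}(T^ts)\,\Pi_tu^t,\qquad\|u^t\|_*\le Ca^t\|u\|_*. \tag{4.2}$$

**Lemma 1:** *For every $b<1$ there is $C$ such that $k_n(s)\ge C^{-1}b^n$ for all $s$ and all $n\ge n_0$.*

*Proof.* For $0<|s-s'|\le1$ we call $w(s,s')=|\gamma(s)-\gamma(s')|$ a chord based at $s$, of length $|s-s'|$. As $H$ is strictly increasing, chords of length at least $d$ are bounded below on $W(s)$ by a positive constant depending only on $d$. Let $K$ be a Lipschitz constant of $\log f'$. The mean value theorem and positivity give

$$e^{-\Delta}w(T^ns,T^ns')\le A_n(s)w(s,s')\le e^{\Delta}w(T^ns,T^ns'),\qquad\Delta=K\sum_{t<n}|T^ts-T^ts'|. \tag{4.3}$$

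Let $P=\mathbb R$ if $v$ is irrational, and $P=\{s:T^qs=s+p\}$ if $v=p/q$. This set is $T$-invariant.

*Step 1.* We claim that for every $\delta>0$ there are $d>0$ and $C$ with the following property. For $s\in P$ there are chords $w^\pm$ based at $s$ and chords $w_n^\pm$ based at $T^ns$, all of length at least $d$, such that

$$A_n(s)w^+\le Ce^{\delta n}w_n^+,\qquad A_n(s)w^-\ge C^{-1}e^{-\delta n}w_n^-. \tag{4.4}$$

If $v$ is irrational, choose $p,q$ with $0<qv-p<\min(1,\delta/K)$ and take $s'=T^qs-p$ for both chords. The function $T^q-\mathrm{id}-p$ takes values in a compact subset of $(0,1)$, and

$$\sum_{t<n}(T^ts'-T^ts)=\sum_{j<q}(T^{n+j}s-T^js)-np\le n(qv-p)+q.$$

So (4.4) follows from (4.3).

If $v=p/q$, take $d_1\le1$ with $K\beta^qd_1\le\delta$. By neutrality, one of the points $s'=s\pm d_1$ satisfies $|T^qs'-T^qs|\le d_1$, and the other satisfies the opposite inequality. For the corresponding chords, (4.3) gives

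$$A_q(s)w^+\le e^{\delta q}\sigma^pw^+,\qquad A_q(s)w^-\ge e^{-\delta q}\sigma^pw^-.$$

We iterate these inequalities and use (4.3) for the remaining steps, which number fewer than $q$. This gives (4.4) with $d=\alpha^qd_1$.

*Step 2.* The first inequality in (4.4) gives $\bar k_n\le Ce^{\delta n}$ on $P$. The second, with (4.2) evaluated at a site of $W(T^ns)$, gives

$$e^{-\delta n}\le C\sum_{t=n_0}^na^t\,\bar k_{n-t}(T^ts).$$

Fix $c\in(0,1)$ with $a\omega^{-c}<1$. Combining the bound on $\bar k$ with (4.1),

$$\bar k_{n-t}(T^ts)\le(Ce^{\delta n})^{1-c}\bigl(\omega^{-t-n_0}k_{n+n_0}(s)\bigr)^c.$$

Summing over $t$ yields $k_{n+n_0}(s)\ge C^{-1}e^{-2\delta n/c}$. Since $c$ does not depend on $\delta$, the lemma holds on $P$.

*Step 3.* It remains to treat $s\notin P$ when $v=p/q$. Choose a multiple $N\ge n_0$ of $q$ such that $k_N>b^N$ on $P$. The function $k_N$ is periodic. It is lower semicontinuous, because $W(s')\subset W(s)$ for $s'$ near $s$. So $k_N>b^N$ on a periodic open neighbourhood $U$ of $P$.

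An orbit of $T^N-Nv$ is monotone and stays in an interval of length 1. Outside $U$ its steps are bounded below. It therefore has a uniformly bounded number of points outside $U$, and (4.1) concludes the proof. ∎

The next lemma is an exponential separation property in the sense of [11], although $\Phi$ is neither compact nor strongly monotone. The two-term seminorm in the proof is modelled on the proof of Harris' theorem in [12].

**Lemma 2:** *The map $\gamma$ is $C^1$ for the $\ell^1$ norm, $H'>0$, and $T$ is a $C^1$ diffeomorphism. Put $\zeta=-\gamma'$ and $B_n(s)=A_n(s)/(T^n)'(s)$. There are $C$ and $\rho<1$ such that, in both norms,*

$$\operatorname{dist}_*\bigl(B_n(s)u,\ \mathbb R\,\zeta(T^ns)\bigr)\le C\rho^n\|u\|_*. \tag{4.5}$$

*Proof.* By (3.1), $\zeta(s)=(H'(i-s))_i$ exists and has $\|\zeta(s)\|_1=1$ for almost every $s$. Since $\int_0^1(T^{-n})'=1$, we also have $\sum_na^n(T^{-n})'(s)<\infty$ almost everywhere. Let $Z$ be a periodic, $T$-invariant set of full measure on which these properties hold and $T$ is differentiable. On $Z$ we have $B_n(s)\zeta(s)=\zeta(T^ns)$. We use Lemma 1 with some $b\in(a,1)$ and put $\vartheta=a/b$.

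*Step 1: the tangent vector is bounded below on the core.* For $s\in Z$ let $y^n=(T^{-n})'(s)\,\zeta(T^{-n}s)$, and let $m_n$ be the sum of $y^n$ over $W(T^{-n}s)$. Then

$$\|y^{n-1}\|_1\le a\|y^n\|_1+\beta m_n,\qquad a^n\|y^n\|_1\to0.$$

For $j\in W(s)$ we have $\zeta(s)_j\ge k_n(T^{-n}s)\,m_n$. Therefore

$$\beta^{-n_0}\le\|y^{n_0}\|_1\le C\sum_{n>n_0}a^nm_n\le C\,\zeta(s)_j\sum_n\vartheta^n.$$

So $\zeta(s)\ge c_0$ on $W(s)$, for a constant $c_0\in(0,1]$. In particular $(T^n)'(s)=\|A_n(s)\zeta(s)\|_1\ge C^{-1}b^n$.

*Step 2: comparison with one column.* Fix $s\in Z$, $j\in W(s)$ and $n\ge n_0$. Let $\mathbf e_j$ be the unit vector at $j$, and put $g=B_n(s)\mathbf e_j$ and $\hat\zeta=\zeta(T^ns)$. In (4.2) we have

$$|\Pi_tu^t|\le\|u^t\|_*\,k_t(s)^{-1}A_t(s)\mathbf e_j.$$

Summing over $t$, we find $C_1\ge1$, independent of $s$ and $n$, such that

$$B_nu=u'+u'',\qquad|u'|\le C_1\|u\|_*\,g,\qquad\|u''\|_*\le C_1\vartheta^n\|u\|_*. \tag{4.6}$$

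Step 1 and the case $u=\zeta(s)$ give

$$c_0g\le\hat\zeta\le C_1g+\phi,\qquad\phi\ge0,\quad\|\phi\|_*\le C_1\vartheta^n. \tag{4.7}$$

*Step 3: contraction.* Put $\kappa=c_0/(2C_1)$ and $M=4C_1/c_0$, and define the seminorm

$$[u]_s=\inf\bigl\{\lambda+M\|z\|_*:\ u-y-z\in\mathbb R\zeta(s),\ |y|\le\lambda\zeta(s)\bigr\}.$$

It lies between the distance to $\mathbb R\zeta(s)$ and $M$ times this distance.

Let $|y|\le\lambda\zeta(s)$. Changing the sign of $y$ if necessary, assume $y_j\ge0$. Then $y+\lambda\zeta(s)\ge\lambda c_0\mathbf e_j$, and (4.7) yields

$$-(1-\kappa)\lambda\hat\zeta-2\kappa\lambda\phi\ \le\ B_ny-\kappa\lambda\hat\zeta\ \le\ (1-\kappa)\lambda\hat\zeta.$$

Hence $[B_ny]_{T^ns}\le(1-\kappa+M\vartheta^n)\lambda$. By (4.6) and (4.7), $[B_nz]_{T^ns}\le(\frac14+C_1\vartheta^n)M\|z\|_*$. For a fixed large $n$ we obtain

$$[B_nu]_{T^ns}\le(1-\kappa/2)\,[u]_s.$$

Iteration gives (4.5) on $Z$.

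*Step 4: continuity.* With $w(s)=\gamma(s)-\gamma(s+1)$, define continuous functions $\zeta_n$ by

$$\zeta_n(T^ns)=A_n(s)w(s)/\|A_n(s)w(s)\|_1.$$

On $Z$ we have $B_nw\ge C^{-1}g$, so by (4.7) $\|B_nw\|_1$ is bounded below for large $n$. By (4.5), $B_nw=\lambda\hat\zeta+O(\rho^n)$ in $\ell^1$, and summing the coordinates gives $\lambda=\|B_nw\|_1+O(\rho^n)$. Thus $\|\zeta_n-\zeta\|_1\le C\rho^n$ on the dense set $Z$.

It follows that $\zeta_n$ converges uniformly to a continuous function equal to $\zeta$ almost everywhere. So $\gamma$ is $C^1$, and $T'=\|A\zeta\|_1$ is continuous and positive. The estimate (4.5) and the bound $H'\ge c_0$ on $[-R,R]$ extend by continuity. Finally, any given site is within distance $n$ of $W(T^{-n}s)$ for large $n$. Hence $\zeta(s)=B_n(T^{-n}s)\zeta(T^{-n}s)$ is positive at every site. ∎

Let $\Lambda_n$ be the maximum of $(T^n)'$ and $(T^{-n})'$ over $\mathbb R$. Then

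$$\tfrac1n\log\Lambda_n\to0. \tag{4.8}$$

For irrational $v$, unique ergodicity makes $\frac1n\log(T^n)'$ converge uniformly to a constant, which is $0$ because $\int_0^1(T^n)'=1$. For $v=p/q$, all invariant measures are carried by periodic points, where $(T^q)'=1$ by neutrality. So $\log T'$ has zero mean for all of them, and its Birkhoff averages again tend uniformly to $0$.

Higher regularity comes from a version of the $C^r$ section theorem [13], which we prove for completeness.

**Lemma 3:** *Let $S$ be a $C^k$ lift, $k\ge1$, with $0<S'\le\Lambda$. Let $u:\mathbb R\to\ell^1$ be continuous, with $u(s+1)=\sigma u(s)$ and $u(s)=F(s,u(Ss))$. Assume that $F(s+1,\sigma y)=\sigma F(s,y)$ and that $F$ is $C^k$ near the points $(s,u(Ss))$. If $\|\partial_2F\|\le\kappa<\Lambda^{-k}$ at these points, then $u$ is $C^k$.*

*Proof.* Note that $\Lambda\ge1$. Take $\kappa'>\kappa$ with $\kappa'\Lambda<1$. For small $d$ the modulus of continuity of $u$ satisfies $m(d)\le Cd+\kappa'm(\Lambda d)$. Iterating shows that $u$ is Lipschitz.

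By the contraction principle, the equation

$$u_1(s)=\partial_1F(s,u(Ss))+S'(s)\,\partial_2F(s,u(Ss))\,u_1(Ss) \tag{4.9}$$

has a unique bounded continuous solution. The number

$$Q=\limsup_{d\to0}\ \sup_s\Bigl\|\frac{u(s+d)-u(s)}d-u_1(s)\Bigr\|_1$$

is finite, and Taylor's formula gives $Q\le\kappa\Lambda Q$. So $u'=u_1$, which settles $k=1$.

For $k>1$, $u$ is $C^{k-1}$ by induction. Then (4.9) satisfies the hypotheses with $k-1$ and $\kappa\Lambda$ in place of $k$ and $\kappa$, so $u'$ is $C^{k-1}$. ∎

*Proof of Theorem 1 (i).* Assume that $\gamma$ and $T$ are $C^k$, with $1\le k<r$. Then $s\mapsto A(s)$ is $C^k$ in operator norm. Let $S=T^{-N}$ and let $\Sigma$ denote the sum of the coordinates. We have $\zeta(s)=F(s,\zeta(Ss))$ with

$$F(s,y)=\frac{A_N(Ss)y}{\Sigma\bigl(A_N(Ss)y\bigr)}.$$

At $y=\zeta(Ss)$, the derivative is $\partial_2F\,u=B_Nu-\Sigma(B_Nu)\,\zeta(s)$. By (4.5) its norm is at most $2C\rho^N$, and by (4.8) this is less than $\Lambda_N^{-k}$ for large $N$. Lemma 3 shows that $\zeta$ is $C^k$, and then so is $T'=\Sigma(A\zeta)$. Thus $\gamma$ and $T$ are $C^{k+1}$. ∎

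**Lemma 4:** *There are $d_0\in(0,\eta]$, $C$ and $\rho_0<1$ such that every $x$ within sup distance $d_0$ of $\Gamma$ satisfies $\|\Phi^tx-\gamma(T^ts)\|\le C\rho_0^t$ for some $s$ and all $t\ge0$.*

*Proof.* By (4.5) and (4.8), for any large $N$ and $\Lambda=\Lambda_N$ we can write

$$A_N(s)u=\lambda\zeta(T^Ns)+z,\qquad\|z\|\le\frac{\|u\|}{4\Lambda},\quad|\lambda|\le C\|u\|.$$

Taylor's formula then gives $d_0$ such that, for $\|u\|\le d_0$ and $s'=T^Ns-\lambda$,

$$\Phi^N(\gamma(s)+u)=\gamma(s')+u',\qquad\|u'\|\le\frac{\|u\|}{2\Lambda},\quad|s'-T^Ns|\le C\|u\|. \tag{4.10}$$

So $\Phi^{Nk}x$ is within $d_0(2\Lambda)^{-k}$ of a point $\gamma(s_k)$, with $|s_{k+1}-T^Ns_k|\le C(2\Lambda)^{-k}$. The sequence $T^{-Nk}s_k$ converges to some $s$, and

$$|s_k-T^{Nk}s|\le C\sum_{j\ge k}\Lambda^{j+1-k}(2\Lambda)^{-j}\le C2^{-k}.$$

We take $\rho_0=2^{-1/N}$. ∎

The global statement uses a squeezing argument in the tradition of [14] [15]. Here the barriers follow orbits of $T\pm\delta'$, and the contradiction comes from (2.4).

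*Proof of Theorem 1 (ii).* Let $x^t=\Phi^tx$. We have $\limsup_{i\to-\infty}x_i^t\le f^t(\limsup_{i\to-\infty}x_i)\to0$, and similarly at $+\infty$. So at some time $\gamma(s_2)-d_0\le x^t\le\gamma(s_1)+d_0$ for suitable $s_1,s_2$. Applying Lemma 4 to both bounds, we find $s^\pm$ such that

$$\gamma(T^ts^+)-o(1)\le x^t\le\gamma(T^ts^-)+o(1)$$

uniformly in space. Moreover $T^ts^+-T^ts^-\le D_0$ for a constant $D_0$.

Suppose that $x^t$ is always farther than $d_0$ from $\Gamma$. Consider an inequality

$$\gamma(s_t^+)-\delta\le x^t\le\gamma(s_t^-)+\delta,\qquad s_t^+-s_t^-\le D_0, \tag{4.11}$$

with $\delta\le d_0/2$. If it holds, there is a site $j$ with $x^t_j<\gamma(s_t^-)_j-d_0$. At this site $H(j-s_t^-)>d_0$ and $H(j-s_t^--D_0)<1-d_0/2$. So $|j-s_t^-|\le D$, with $D$ independent of $t$ and $\delta$. The symmetric statement holds for the lower bound.

Choose $n$ and then $\delta$ such that

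$$n(1-|v|)\ge D+R+5,\qquad(n+1)\beta^n\delta\le\omega^nd_0.$$

For large $t_0$, (4.11) holds for $t_0\le t\le t_0+n$ with $s_t^\pm=T^ts^\pm$. For $t\ge t_0+n$ we put

$$s_{t+1}^\pm=Ts_t^\pm\mp(1-a)\delta,$$

which preserves the bound by $D_0$. We prove (4.11) by induction, treating the upper bound at time $t+1$.

If $|i-s_t^-|>R+1$, then, since $H$ is 1-Lipschitz,

$$x_i^{t+1}\le\gamma(Ts_t^-)_i+a\delta\le\gamma(s_{t+1}^-)_i+\delta.$$

If $|i-s_t^-|\le R+1$, let $s=s^-_{t+1-n}$ and let $j$ be the site found above at time $t+1-n$. We have $0\le s_{t+1}^--T^ns\le n\beta^n\delta\le1$. Hence $|i-T^ns|\le R+4$ and $|i-j|\le n$. Comparing $x^{t+1-n}$ with $\gamma(s)+\delta$ by (2.2),

$$x_i^{t+1}\le\gamma(T^ns)_i+\beta^n\delta-\omega^nd_0\le\gamma(T^ns)_i-n\beta^n\delta\le\gamma(s_{t+1}^-)_i.$$

The lower bound is symmetric, so (4.11) holds for all $t\ge t_0$.

By (2.4), however, $s_t^--s_t^+\to+\infty$. At a site halfway between these two positions, (4.11) gives $1-\delta\le\delta$ in the limit, which is false. So the orbit comes within $d_0$ of $\Gamma$, and Lemma 4 applies. ∎

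*Proof of Theorem 1 (iii).* Another invariant curve $\Gamma'$ consists of kinks and is compact modulo $\sigma$. By (ii) and compactness its points come within $d_0$ of $\Gamma$ in bounded time, so by Lemma 4 they approach $\Gamma$ uniformly. Since $\Phi\Gamma'=\Gamma'$, we get $\Gamma'\subset\Gamma$. Being connected and $\sigma$-invariant, $\Gamma'$ equals $\Gamma$. ∎

## 5 Propagating fronts

We now return to the travelling wave hypothesis. Let $\mathcal D_\tau$ be the set of $v$ such that $|v-p/q|\ge C^{-1}q^{-2-\tau}$ for some $C$ and all rationals $p/q$. It has full measure for $\tau>0$. An irrational number is Diophantine if it lies in some $\mathcal D_\tau$, and Liouville otherwise.

We use two classical theorems. By Denjoy's theorem, a $C^2$ circle diffeomorphism with irrational rotation number is topologically conjugate to a rotation [9]. If it is $C^r$, with rotation number in $\mathcal D_\tau$ and $r>2+\tau$, the conjugacy is a $C^k$ diffeomorphism for every integer $1\le k<r-1-\tau$ [16] [17] [18].

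**Theorem 2:** *Let $f$ be bistable of class $C^r$, $2\le r\le\infty$, and let $v$ be irrational.*

*(i) There is a continuous, strictly increasing front $h$. Every front and every continuous travelling wave is a translate of $h$.*

*(ii) For every kink $x$ there are $\theta$ and $C$ such that $\sup_i|(\Phi^tx)_i-h(i-vt-\theta)|\le C\rho_0^t$.*

*(iii) If $v\in\mathcal D_\tau$ and $1\le k<r-1-\tau$, then $h$ is $C^k$ and $h'>0$.*

*Proof.* We have $|v|<1$, and by Proposition 2 the velocity is not locked. By Theorem 1 and Denjoy's theorem, the map $\chi$ in (2.5) is a homeomorphism conjugating the rotation to $T$. So $h$ is continuous and strictly increasing. Statement (ii) is Theorem 1 (ii) with $s=\chi(\theta)$, and (iii) follows from the regularity of $H$ and $\chi$.

Let $\tilde h$ be a front or a continuous wave, with velocity $\tilde v$. By (ii), $\tilde h(i-\tilde vt)-h(i-vt-\theta)\to0$ uniformly in $i$, for some $\theta$. This forces $\tilde v=v$. For every $t_0$ the points $i-vt$ with $t\ge t_0$ are dense, so the one-sided limits of $\tilde h$ at any $z$ equal $h(z-\theta)$. Hence $\tilde h=h(\cdot-\theta)$. ∎

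To see how often these velocities occur, we estimate their dependence on the parameters.

**Proposition 3:** *Under the hypotheses of Theorem 1, the velocity $\tilde v$ of a perturbation of size $d$ tends to $v$ as $d\to0$. If $v$ is rational, $|\tilde v-v|\le C\sqrt d$. If $T$ is $C^1$-conjugate to a rotation, $|\tilde v-v|\le Cd$.*

*Proof.* For $\tilde\Phi$, (4.10) holds with $\|u'\|\le\frac12\|u\|+Cd$. Take a large constant $C_0$ and $d$ small. The $\tilde\Phi^N$-orbits of $\gamma(0)\pm C_0d$ stay within $C_0d$ of points $\gamma(s_k)$ with $|s_{k+1}-T^Ns_k|\le Cd$. These two initial conditions lie respectively above and below translates of the perturbed front. Therefore

$$\operatorname{rot}(T^N-Cd)\le N\tilde v\le\operatorname{rot}(T^N+Cd),$$

and $\tilde v\to v$. A $C^1$ conjugacy turns $T^N\pm Cd$ into maps $\theta\mapsto\theta+Nv+O(d)$, which gives the linear bound.

If $v=p/q$, take $N$ divisible by $q$. The $C^2$ map $S=T^N-Nv$ has a fixed point $s_0$ with $S'(s_0)=1$. On $[s_0-\sqrt d,s_0+\sqrt d]$ the steps of $S\pm Cd$ are $O(d)$. An orbit thus needs at least $C^{-1}d^{-1/2}$ steps to cross this interval or any of its integer translates, so $|\operatorname{rot}(S\pm Cd)|\le C\sqrt d$. ∎

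In particular, at the transition from steady to propagating kinks the speed grows at most like the square root of the distance to the threshold. The linear bound lets us apply an argument of Herman [19].

**Theorem 3:** *Let $(f_\mu,\epsilon_\mu)$, with $\mu$ in an interval, be a family of $C^3$ bistable CML on $I$ that is Lipschitz in $\mu$ for the sup norm. Assume that $|v(\mu)|<1$ and that $v$ is not constant. Then, for a set of $\mu$ of positive Lebesgue measure, there is a $C^1$ front whose translates attract all kinks exponentially. This front is $C^\infty$ if $f_\mu$ is $C^\infty$.*

*Proof.* By Proposition 3 and the definition of locking, $v$ is continuous, so its range is a non-trivial interval. Theorem 2 gives the conclusion on the Borel set $E=v^{-1}(\mathcal D_{1/2})$. By Proposition 3, $v$ is pointwise Lipschitz at every point of $E$. So $E$ is a countable union of sets on which $v$ is Lipschitz. If $E$ had measure zero, so would $v(E)$. But $v(E)$ has full measure in the range of $v$. ∎

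This applies to the perturbed cubic map of [2],

$$f_\mu(x)=\nu x(1-x^2)+\mu,$$

for every $0<\epsilon<1$ and $1<\nu<4/3$. This range includes the value $\nu=1.3$ used there. Put $m=\sqrt{(\nu-1)/(3\nu)}$. The map is bistable on $[-2m,2m]$ for $|\mu|<\mu_*=2\nu m^3$. We have $|v|<1$ because $\beta=\nu<2$, and $v(0)=0$ by symmetry.

It remains to check that $v\ne0$ for $\mu$ near $\mu_*$, where $d=X_u-X^1$ is small. If $v=0$, there is a non-decreasing steady kink $x$. The increments $\Delta_i=f(x_{i+1})-f(x_i)\ge0$ satisfy

$$\Delta_i-\Delta_{i-1}=\frac2\epsilon\bigl(x_i-f(x_i)\bigr).$$

Let $j$ be the last site with $x_j\le X_u$. Then $\Delta_i\le d$ for $i<j$, $\Delta_j\le(1+2/\epsilon)d$, and $\Delta_i$ is non-increasing for $i\ge j$. So all the $\Delta_i$, all the $x_i-f(x_i)$ and all the increments of $x$ are $O(d)$. Some $x_i$ is then within $O(d)$ of $0$, where $f(x_i)-x_i=\mu+O(d)$. This is impossible for small $d$.

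We end by showing that the hypotheses of Theorem 2 are sharp. The next statement is a discrete-time counterpart of the realization theorem of [8]. Its proof uses a smoothed form of the series that describes piecewise affine fronts in [3].

**Proposition 4:** *Let $0<\epsilon<1$ and $|v|<1$.*

*(i) Let $T$ be a lift of a $C^r$ diffeomorphism, $1\le r\le\infty$, with irrational rotation number $v$. There is a $C^r$ bistable map whose CML has an invariant curve with dynamics $T$, with $H\in C^r$ and $H'>0$.*

*(ii) If $v$ is rational, there is a $C^\infty$ bistable map whose velocity is locked at $v$.*

*Proof.* Put $V(z)=-T^{-1}(-z)$, a lift of rotation number $v$. The relation $\Phi\circ\gamma=\gamma\circ T$ is equivalent to

$$H=\bigl(L(f\circ H)\bigr)\circ V. \tag{5.1}$$

Fix a $C^\infty$ function $\psi_0$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, with $\psi_0'>0$ in between. For $z_0\in\mathbb R$ and $d\le1/4$, put $\psi(z)=\psi_0((z-z_0)/d)$ and $J=[z_0-d,z_0+d]$. Define

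$$H=\sum_{n\ge1}2^{-n}(L^n\psi)\circ V^n,\qquad f\circ H=\tfrac12(H+\psi).$$

The function $H$ is continuous and non-decreasing from $0$ to $1$. Since $L$ commutes with composition by $V$, (5.1) holds.

Take $n_1$ with $n_1(1-|v|)\ge2$. The term $n=n_1$ shows that $H(J)\subset[m,1-m]$, where $m=(\epsilon/4)^{n_1}$. Choose $\kappa>0$ such that $\psi_0'\ge\kappa\sup\psi_0'$ wherever $m\le\psi_0\le1-m$. This constant does not depend on $V$, $z_0$ or $d$. We shall arrange that:

(a) $H$ is strictly increasing, and near $J$ it is $C^r$ with $H'>0$;

(b) $\sum_n2^{-n}\sup_J(V^n)'<\kappa$, where the sum runs over the $n\ge1$ such that $V^nJ$ meets $J+\mathbb Z$.

By (a), $f$ is well defined and $C^r$, with $f'\ge\frac12$. It is affine of slope $\frac12$ near $0$ and $1$, and we extend it affinely to $[-1,2]$. Its fixed points in $(0,1)$ correspond to the zeros of $\psi-H$, which lie in $J$. At such a zero, (b) gives $H'<\kappa\sup\psi'\le\psi'$. So there is exactly one zero, and $f'>1$ at the corresponding fixed point. Thus $f$ is bistable.

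Note also that, if the $V$-orbit of $z$ enters the interior of $J+\mathbb Z$ infinitely often, some term of the series has positive derivative at $z$. Indeed $|V^nz-z_0|<n$ for large $n$, and $L^n$ gives positive weight to all shifts by at most $n$.

In case (i), take $z_0$ in the minimal set of $V$, so that this remark applies to every $z$. As in (4.8), $(V^n)'$ grows subexponentially. Differentiating $\log(V^n)'=\sum_{t<n}\log V'\circ V^t$ shows inductively that each higher derivative, up to order $r$, does too. Hence $H$ is $C^r$ and $H'>0$. As $d\to0$, the first return time of $J$ to $J+\mathbb Z$ tends to infinity, which gives (b).

In case (ii), write $v=p/q$ in lowest terms, take $z_0=0$ and define $T$ by

$$V(z)=z+\frac pq-\frac{1-\lambda}{2\pi q}\sin2\pi qz,$$

with $\lambda>0$ small. The points $k/q$ form an attracting cycle on which $V'=\lambda$. Its basin contains every point outside one repelling cycle. For small $d$ we have $(V^n)'\le(2\lambda)^n$ near $J$, and the higher derivatives are controlled there as before. So (a) and (b) hold with $r=\infty$. The lift $T$ is not neutral. The first part of the proof of Proposition 2 applies to any invariant curve with $H$ strictly increasing, so the velocity is locked. ∎

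**Theorem 4:** *Fix $0<\epsilon<1$ and $|v|<1$. Every $C^\infty$ bistable CML with coupling $\epsilon$ and velocity $v$ has a $C^1$ travelling wave if and only if $v$ is Diophantine. In that case the wave is $C^\infty$, unique up to translation and globally exponentially stable.*

*Proof.* The Diophantine case is Theorem 2. For rational $v$, Propositions 4 (ii) and 2 give a CML without any continuous wave.

For Liouville $v$, there is a $C^\infty$ circle diffeomorphism of rotation number $v$ whose conjugacy to the rotation is singular [20]. Realize it by Proposition 4 (i). Since $H$ is a diffeomorphism onto $(0,1)$, the front (2.5) is singular, hence not $C^1$. By Theorem 2 (i), its translates are the only continuous waves. ∎

In the same way, realizing a $C^1$ Denjoy counterexample [9] makes $\chi$ in (2.5) discontinuous. This gives a $C^1$ bistable map with a discontinuous front of irrational velocity. So $C^2$ cannot be replaced by $C^1$ in Theorem 2.

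## 6 Summary and discussion

Every increasing bistable CML has an invariant curve of kinks whose rotation number is the front velocity. For $C^2$ maps and $|v|<1$ there are two regimes. In the locked one, no continuous travelling wave exists. In the unlocked one, the curve is unique, as smooth as the local map, and attracts every kink exponentially with an asymptotic phase. This proves the picture observed in [5] at all irrational velocities and on the boundaries of the locking regions.

For $C^\infty$ maps, the $C^1$ wave assumed in [2] is guaranteed exactly at the Diophantine velocities. These occupy a set of positive measure in the families of Theorem 3, so the locking intervals do not fill almost all of the parameter range.

Inside a locking region we do not claim that the curve is unique, smooth or attracting. Global attraction fails at small coupling, where the Implicit Function Theorem also produces non-monotone steady kinks. The attraction problem at $|v|=1$ is not treated. Neither are local maps that are not increasing between the two phases, for which the comparison principle is lost.
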